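# Crystallization of a Tonks-Girardeau Gas in a Bose-Einstein Condensate with Finite Healing Length

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the self-pinned state of a Tonks-Girardeau (TG) gas in a Bose-Einstein condensate (BEC) is an exact crystal within the coupled mean-field model, without the Thomas-Fermi approximation. At any density and temperature for which the coupling exceeds an explicit threshold, and for every sufficiently small healing length, the equilibrium state is unique up to translations and consists of identical, equally spaced wells. Below the threshold it is uniform for every healing length. The resulting critical temperature depends on the density and vanishes logarithmically for a dilute gas.

*Introduction.* — One-dimensional fermions in a deformable medium can lower their energy by forming a density wave. Showing that the equilibrium state is periodic is much harder, since clusters, defects and modulated patterns all have to be excluded. Proofs exist for half-filled lattices [1,2] and for integrable models [3,4], and they depend on the special structure of these systems.

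Cold atoms offer a continuum version of this problem, with a BEC as the medium [5]. Keller, Fogarty and Busch [6] found numerically that a few TG atoms in a condensate pin themselves into a regular array. By treating the atoms as nonoverlapping solitons, they estimated the energy gap and a density-independent critical temperature. Later work covered finite repulsion for a few atoms [7] and the dynamics of the array [8]. For a related mixture, the infinite chain has been studied by assuming one atom per period [9].

If the kinetic energy of the condensate is dropped, the model becomes the integrable Peierls-Fröhlich problem. Belokolos found its one-gap (Lamé) solution [3] and studied its temperature dependence with Pershko [10]. Similar crystals appear in the Gross-Neveu model [11] and as Lieb-Thirring optimizers [12]. Away from integrability, rigorous work on related continuum models has addressed the binding of finitely many fermions [13,14].

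In this work we keep the kinetic energy of the condensate, so that the Lamé potential is no longer a solution. We show that the equilibrium state is nevertheless exactly periodic, uniformly in the system size and for any overlap between the atoms. To our knowledge this is the first proof of crystallization in the model of Ref. [6].

*Model.* — We set $\hbar$, $k_B$ and both masses to one. The couplings are $g_c>0$ within the condensate and $g_m\neq0$ between the species, and we write $G=g_m^2/g_c$. As in Ref. [6], the condensate is a zero-temperature field $\psi\ge0$ with chemical potential $\mu_0$, and the TG gas has temperature $T$. The healing length is proportional to $\mu_0^{-1/2}$.

By the Bose-Fermi mapping, the TG density is $\rho[V](x)=f(h)(x,x)$, where

$$h=-\tfrac12\partial_x^2+V,\qquad V=g_m(\psi^2-\mu_0/g_c),\qquad f(E)=\frac1{e^{(E-\mu)/T}+1}.$$

With $\omega(E)=-\int_E^\infty f$ and $\langle\cdot\rangle$ the spatial average, the grand potential per length is

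$$\Omega=\Big\langle \omega(h)(x,x)+\frac{V^2}{2G}+\frac12\psi'^2\Big\rangle .\tag{1}$$

Its critical points solve the stationary coupled equations of Ref. [6]. Omitting the last term gives the Thomas-Fermi functional $\Omega_0[V]$.

In place of a box we admit all profiles of finite energy in a periodically repeated supercell of arbitrary length $L$. A large supercell can contain any arrangement of clusters, defects or coexisting phases. An *equilibrium state* at mean TG density $n$ is a minimizer of the free energy $\mathcal F=\sup_\mu(\Omega+\mu n)$ over all $L$ and all profiles.

*Pinned states.* — The threshold $G_c(n,T)$ is given in Eq. (5) below for $T>0$, and $G_c(n,0)=0$. Our main result is the following.

**Theorem 1.** Fix $g_m$, $g_c$, $n>0$ and $T\ge0$ with $G>G_c(n,T)$. There are finite $\mu_0^*$ and $L_*$ such that the following holds for every $\mu_0\ge\mu_0^*$.

1. An equilibrium state exists and is unique up to translations. Its potential is nonconstant, with exactly one symmetric well per period $\ell$.
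2. This state minimizes $\Omega$ for some $\mu$. For this $\mu$ and every $L\ge L_*$, each minimizer of $\Omega$ in the supercell consists of identical, equally spaced wells, with spacing $\ell+O(1/L)$.
3. At $T=0$ there is exactly one atom per well, and $\mu$ lies in an open gap.

As $\mu_0\to\infty$, the period and the profile converge to those of the Lamé potential

$$V_*(x)=e_1+e_2-e_3+k^2\alpha^2\,\mathrm{sn}^2(\alpha x,k),\qquad \alpha^2=2(e_3-e_1),\quad k^2=\frac{e_3-e_2}{e_3-e_1},\tag{2}$$

whose band edges $e_1<e_2<e_3$ are fixed by Eq. (S7).

The difficulty is that long-wavelength strains cost arbitrarily little energy, so ordinary perturbation theory is not uniform in $L$. In the Supplemental Material we first exclude localized defects and then classify all polynomially growing zero modes. This forces neighboring wells to be exactly identical.

At $T=0$ the limiting crystal is Belokolos's solution [3]. With $K=K(k)$ and $K'=K(\sqrt{1-k^2})$ the complete elliptic integrals, its parameters and gap are

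$$\frac{K'}{K}=\frac{2\pi n}{G},\qquad \alpha=\frac{GK'}{\pi},\qquad \Delta E=\frac{k^2\alpha^2}{2}.\tag{3}$$

For $n\ll G$ this gives the single-soliton gap $G^2/8$ of Ref. [6]. For $n\gg G$, where that description fails, it gives $\Delta E\simeq8\pi^2n^2e^{-2\pi^2n/G}$.

Throughout the pinned phase, the leading correction to the Thomas-Fermi free energy $\mathcal F_0$ is

$$\mathcal F=\mathcal F_0+\frac{\langle V_*'^2\rangle}{8G\mu_0}+o(\mu_0^{-1}).\tag{4}$$

*Finite temperature.* — Let $n_0(\nu)=-\sqrt{T/2\pi}\,\mathrm{Li}_{1/2}(-e^{\nu/T})$ be the density of the ideal Fermi gas, and fix $\nu$ by $n_0(\nu)=n$. The threshold is

$$\frac1{G_c(n,T)}=\max_{z\in\mathbb R}X(z),\qquad X(z)=\int_0^1 n_0'\big(\nu-(1-t^2)z\big)\,dP(t),\tag{5}$$

where $dP=dt$ for $z\ge0$ and $dP=3t^2dt$ for $z<0$. Positive $z$ tests the uniform gas against a weak density wave, and negative $z$ tests it against a single soliton.

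**Theorem 2.** If $G\le G_c(n,T)$, the uniform state is the only equilibrium state for every $\mu_0>\max(0,g_mn)$.

The condition on $\mu_0$ only ensures that the uniform condensate density is positive. Equation (5) therefore bounds the pinned phase for every healing length, and by Theorem 1 the bound is sharp as $\mu_0\to\infty$.

At fixed $T>0$, the region $G>G_c$ is a single interval of densities. It is nonempty exactly when

$$T<T_{\max}=\frac{G^2}{2\pi}\Big(\max_y\big[-\mathrm{Li}_{-1/2}(-e^y)\big]\Big)^2\approx0.0317\,G^2.\tag{6}$$

At the maximum $\sqrt{\nu/2}/G\approx0.133$, which matches the constant $0.1326$ separating the soliton and density-wave regimes in Ref. [10]. For a dilute gas the boundary is

$$T_{\rm crit}\simeq\frac{G^2}{24\ln(G/n)}.\tag{7}$$

In units of $T_f=G^2/8$, Ref. [6] estimates $T_{\rm crit}\approx0.17\,T_f$ for large $\mu_0$. Instead, the critical temperature reaches about $0.25\,T_f$ and tends to zero with the density.

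*Conclusions.* — We have shown that self-pinning produces an exact crystal at finite healing length, at zero and positive temperature, and we have located the phase boundary in the limit of small healing length.

The constant $\mu_0^*$ comes from a compactness argument. It is not explicit and may diverge at the phase boundary, so the order of the transition at fixed $\mu_0$ remains open. The results concern the mean-field model. Condensate fluctuations, which can suppress self-localization [15], are not included.

---

# Supplemental Material

## S1. GREEN'S FUNCTION IDENTITIES

Let $r_z(x,x')$ be the kernel of $(h-z)^{-1}$ and $r_z(x)$ its diagonal. We write $\kappa=\sqrt{-2z}$ and $f[E,z]=(f(E)-f(z))/(E-z)$. At $T=0$ we smooth the step in $f$ as described in Sec. S2, and we remove the smoothing in Sec. S5.

*Locality.* For bounded $V$ the Combes-Thomas estimate [16] gives

$$|r_z(x,x')|+|\partial_xr_z(x,x')|\le C\tau^pe^{-|x-x'|/C\tau},\qquad \tau=\frac{1+|z|}{|\mathrm{Im}\,z|},\tag{S1}$$

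with a fixed power $p$. Let $\varphi$ be smooth, with $\varphi^{(j)}(E)=O(E^{-2-j})$ as $E\to\infty$. Inserting Eq. (S1) into the Helffer-Sjöstrand formula [16] shows that $V\mapsto\varphi(h)(x,x)$ is smooth from $C_b^j$ to $C_b^{j+1}$. Here $C_b^j$ denotes functions with $j$ bounded continuous derivatives. The kernels of the functional derivatives decay faster than any power of the distance, uniformly on bounded sets of $V$.

In particular, $\rho[V]$ and $\mathcal E[V]=\omega(h)(x,x)+V^2/2G$ are continuous under bounded, locally uniform convergence. Changing $V$ outside an interval changes the integral of $\mathcal E$ over that interval by $O(1)$.

*Differential identities.* Define

$$\Lambda_z=\partial_x^3-8(V-z)\partial_x-4V',\qquad Q[y]=y'^2-2yy''+8(V-z)y^2.\tag{S2}$$

The Gelfand-Dickey identities [17] are $\Lambda_zr_z=0$ and $Q[r_z]=4$. Since $\Lambda_zr_\zeta=8(z-\zeta)r_\zeta'$, the Helffer-Sjöstrand formula gives

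$$\Lambda_zH_z=-8\Big(\rho+\frac VG\Big)',\qquad H_z(x)=\frac2G+\frac{f(h)}{h-z}(x,x).\tag{S3}$$

For nonreal $z$, the kernel of $\Lambda_z$ is spanned by $r_z$ and the squares of the two Weyl solutions. These squares grow exponentially at opposite ends. Every polynomially bounded element of the kernel is therefore a multiple of $r_z$.

*Floquet exponent.* For smooth periodic $V$, let $N(E)$ be the integrated density of states and $\gamma(E)\ge0$ the Lyapunov exponent. Then $\gamma-i\pi N$ is the boundary value of a function $w$, analytic in the upper half-plane, with $\mathrm{Re}\,w>0$ and $w'=-\langle r_z\rangle$. On a sequence of growing semicircles [18],

$$w=\kappa+\frac{\langle V\rangle}{\kappa}-\frac{\langle V^2\rangle}{2\kappa^3}+O(\kappa^{-5}).\tag{S4}$$

*Lamé potentials.* For arbitrary edges, the potential (2) has period $2K/\alpha$ and spectrum $\Sigma=[e_1,e_2]\cup[e_3,\infty)$. Put $s=e_1+e_2+e_3$ and $R(z)=\prod_j(z-e_j)$. Let $S=\sqrt{-2R}$ be analytic off $\Sigma$ and negative below $e_1$, so that it is positive in the gap. Then [17]

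$$r_z(x)=\frac{z-m(x)}{S(z)},\qquad m=\frac{s-V}{2}\in[e_2,e_3].\tag{S5}$$

We need the converse, which is Craig's argument [19]. Consider a Herglotz function that behaves as $1/\kappa$ at $-\infty$, is real analytic off $\Sigma$, and is imaginary almost everywhere on $\Sigma$. Its boundary phase is determined up to one jump in the gap. By the exponential representation it equals $(z-m)/S$ for some $m\in[e_2,e_3]$.

If $r_z(x)$ has these properties for all $x$, then $Q[r_z]=4$ becomes

$$m'^2+2(z-m)m''+8(V-z)(z-m)^2=-8R(z).\tag{S6}$$

Hence $V=s-2m$, $m'^2=-8R(m)$ and $m''=-4R'(m)$, so $V$ is a translate of Eq. (2). For $\Sigma=[V_0,\infty)$ the same argument gives $V\equiv V_0$.

## S2. THOMAS-FERMI LIMIT

The solutions in this section go back to Refs. [3,10]. We need a quantitative form of their minimality, which we obtain from a sum rule in the spirit of Ref. [20].

*Self-consistency.* Let $d\sigma=\pm dE/(\pi\sqrt{2R})$ on $\Sigma$, with the minus sign on the lower band. Then $1/S=\int d\sigma/(E-z)$ and $\int d\sigma=0$. Define

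$$M(z)=\int f[E,z]\,d\sigma,\qquad \Phi=MS,\qquad \Psi=f+\Phi=S\int\frac{f\,d\sigma}{E-z}.$$

The conditions on the edges are

$$\int f\,d\sigma=-\frac2G,\qquad \int(2E-s)f\,d\sigma=0,\qquad \int_{e_2}^{e_3}\Phi\,dE=0.\tag{S7}$$

Since $\rho=\int f\,(E-m)\,d\sigma$, the first two are equivalent to $V=-G\rho$. They imply $H_z=\Psi r_z$ and $\Psi=2\kappa/G+O(\kappa^{-3})$.

A self-consistent constant has $V_0=-Gn_0(\nu)$ with $\nu=\mu-V_0$. It satisfies the same two relations, with $\Sigma=[V_0,\infty)$, $\Psi=f+\Phi$ and

$$\Phi(z)=2\sqrt{2(V_0-z)}\Big[\frac1G-\chi(z-V_0)\Big],\qquad \chi(z)=\int_0^1n_0'\big(\nu-(1-t^2)z\big)dt.\tag{S8}$$

Here we used $f[E,z]=\int_0^1 2t\,f'(t^2E+(1-t^2)z)\,dt$. In both cases $\Phi(E+i0)$ is imaginary on $\Sigma$ and real elsewhere.

*Sum rule.* Let $V_*$ be either self-consistent potential and $\Omega_*=\Omega_0[V_*]$. Let $\Delta$ denote differences between an arbitrary smooth periodic $V$ and $V_*$. By Eq. (S4),

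$$\Psi\,\Delta w=\frac{2\Delta\langle V\rangle}{G}+\frac{\Delta\langle V^2\rangle}{2Gz}+O(z^{-2}).$$

Cauchy's theorem gives $\int\mathrm{Im}(\Psi\Delta w)\,dE=-\pi\Delta\langle V^2\rangle/2G$. The TG contribution to $\Delta\Omega_0$ is $-\int f\,\Delta N\,dE$. Since $\gamma_*=0$ on $\Sigma$, we obtain

$$\Delta\Omega_0=\int_\Sigma A\gamma\,dE+\int_{\mathbb R\setminus\Sigma}\Phi\,\Delta N\,dE,\qquad A=-\frac{\mathrm{Im}\,\Phi}{\pi}.\tag{S9}$$

For a constant, or when the third condition in Eq. (S7) holds, there is a function $B$ off $\Sigma$ with $B'=-\Phi$ that vanishes at all edges. Integration by parts yields

$$\Omega_0[V]-\Omega_*=\int_\Sigma A\gamma\,dE+\int_{\mathbb R\setminus\Sigma}B\,dN.\tag{S10}$$

*Signs for a constant.* Equation (S8) gives, for $p>0$,

$$A\big(V_0+\tfrac{p^2}2\big)=\frac{2p}\pi\Big[\frac1G-X\big(\tfrac{p^2}2\big)\Big],\qquad B\big(V_0-\tfrac{p^2}2\big)=\frac{2p^3}3\Big[\frac1G-X\big(-\tfrac{p^2}2\big)\Big].$$

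The second formula uses $\int_0^pq^2\chi(-q^2/2)\,dq=\int_0^pq\sqrt{p^2-q^2}\,n_0'(\nu+q^2/2)\,dq$. The constant therefore minimizes $\Omega_0$ if $G\le G_c$.

If $G>G_c$, then $A$ or $B$ is negative somewhere. A Lamé potential with a narrow gap or a narrow band there, and its remaining edge at $V_0$, has lower $\Omega_0$.

*Signs for a Lamé potential at $T>0$.* The function $\beta(x)=\sinh(x/2T)/x$ is strictly log-convex, and

$$-f[E,z]=\frac{\beta(E-z)}{2\cosh\frac{E-\mu}{2T}\cosh\frac{z-\mu}{2T}}.$$

The ratio $\beta(E-z)/\beta(e_2-z)$ increases with $z$ for $E<e_2$ and decreases for $E>e_2$. Given the signs of $d\sigma$, the function $M(z)\cosh\frac{z-\mu}{2T}/\beta(e_2-z)$ is strictly increasing. The third condition in Eq. (S7) places its zero $E_0$ in the gap. Consequently:

**(P)** $M\ne0$ on $\Sigma$, $A>0$ in the interior of $\Sigma$, $B>0$ off $\Sigma$, and $E_0$ is the only real zero of $\Phi$ off $\Sigma$.

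By Eq. (S10), every solution of Eq. (S7) is a global minimizer.

*Existence at $T>0$.* Fix $\mu$ and suppose that the best constant has $G>G_c$. We minimize $\Omega_0$ over Lamé potentials $V=\bar V+W$ with $\langle W\rangle=0$. The Fourier coefficients of $W$ are proportional to $\ell^{-2}jq^j/(1-q^{2j})$, where $q$ is the nome. Hence $\bar V$, $\ell$ and $v=\langle W^2\rangle$ are smooth coordinates on this family.

For $0<\delta<1$, the Gibbs variational principle gives

$$\langle\omega(h)(x,x)\rangle\ge\omega\big(-\tfrac{1-\delta}2\partial_x^2+\bar V\big)(0,0)-\mathrm{tr}\big(-\tfrac\delta2\partial_x^2+W\big)_-,\tag{S11}$$

where tr is the trace per length. By the Lieb-Thirring inequality [12], this trace is at most $C\delta^{-1/2}\langle|W|^{3/2}\rangle$. The same bound with $(\bar V,W)$ replaced by $(0,V)$ shows that $\bar V$ and $v$ are bounded along a minimizing sequence.

We next show that the trace tends to zero if the sequence degenerates. For $\ell\to0$ this holds because $W=Y'$ with $|Y|\le\ell\sqrt v$, so the operator is bounded below by $-\frac\delta4\partial_x^2-C\ell^2v/\delta$. For $v\to0$ or $\ell\to\infty$ it follows from $\langle|W|^{3/2}\rangle\le Cv^{2/3}\ell^{-1/3}$. This inequality is scale invariant, and one checks it from Eq. (2) in the limits $k\to0,1$.

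A degenerating sequence therefore cannot do better than the best constant, and the minimum is attained at a Lamé potential.

Since $\rho+V/G$ is affine in $V$, stationarity in $\bar V$ and $v$ gives the first two conditions in Eq. (S7). Now shift the edges by $O(\delta)$. Within $O(\delta)$ of an edge, $\Phi$, $\gamma$ and $\Delta N$ are $O(\sqrt\delta)$. Equation (S9) thus gives $\Delta\Omega_0=\Delta(1/\ell)\int_{e_2}^{e_3}\Phi\,dE+O(\delta^2)$, which proves the third condition.

*Zero temperature.* For $\mu$ in the gap, the first condition and $n=\alpha/2K$ give Eq. (3), which has one solution for every $n$. The second condition fixes the common shift of the edges. In the gap,

$$\Psi=S\int_{e_1}^{e_2}\frac{d\sigma}{E-z}>0,\qquad 1-\Psi=S\int_{e_3}^\infty\frac{d\sigma}{E-z}>0.$$

The third condition therefore gives $\mu=e_2+\int_{e_2}^{e_3}\Psi\,dE$, which lies in the gap and is continuous in $n$. Directly from its definition, $M<0$ below $\mu$ and $M>0$ above it.

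We now convolve $f$ and $\omega$ with a narrow, rescaled even mollifier that is positive inside its support. By concavity this can only lower $\omega$. It changes both functions only in a small window inside the gap, and it preserves Eq. (S7) and $\Psi$. For a sufficiently narrow window, $\Psi-f$ has positive slope at each of its zeros in the gap, so there is only one. Thus (P) holds.

*Stability and uniqueness.* Let $V_j$ be uniformly bounded, smooth and periodic, with $\Omega_0[V_j]$ tending to the minimum. We claim that $w_j\to w_*$.

By Eq. (S10), any subsequential limit $w$ has $\mathrm{Re}\,w=0$ inside $\Sigma$ and no density of states off $\Sigma$. In the constant case $A$ and $B$ may have isolated zeros. These do not matter, because $\gamma_j$ is locally bounded and $\mathrm{Re}\,w\ge0$ excludes atoms.

The Herglotz argument of Sec. S1 now determines $-w'$. If there is a gap, the position of the zero is fixed by $\gamma(e_2)=\gamma(e_3)=0$. This proves the claim. Since $r_z$ is imaginary on the spectrum of any periodic potential, Sec. S1 also shows that the minimizer is unique up to translations.

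*Prescribing the density.* For $T>0$, stability and the uniform bound (S15) below show that the density $n(\mu)$ of the minimizer is continuous. It is strictly increasing because $-\min\Omega_0$ is an attained supremum of strictly convex functions of $\mu$. It takes all positive values, since very dilute and very dense constants are minimizers (Sec. S6). At $T=0$, continuity and strict monotonicity follow from the explicit solution, uniqueness and convexity.

Under the hypothesis of Theorem 1 there is therefore a $\mu_*$ whose minimizer $V_*$ is a Lamé potential of density $n$ satisfying (P). We denote its period by $\ell_*$.

*Nondegeneracy.* Nearby Lamé potentials satisfy

$$\Omega_0[V]-\Omega_*\ge c\sum_j(\Delta e_j)^2.\tag{S12}$$

Indeed, by Eq. (S10), moving an edge a distance $\delta$ into $\Sigma$ costs at least $c\int_0^\delta\sqrt{x(\delta-x)}\,dx$. Moving it outward costs at least $c\int_0^\delta x^{3/2}(\delta-x)^{-1/2}dx$.

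## S3. ABSENCE OF DEFECTS

**Lemma 1.** Let $\mu=\mu_*$ and let $V$ be bounded together with all its derivatives. Suppose that $\int(\mathcal E[\tilde V]-\mathcal E[V])\,dx\ge0$ whenever $\tilde V-V$ is smooth and compactly supported. Then $V$ is a translate of $V_*$.

*Proof.* The first variation gives $V=-G\rho[V]$. By Eq. (S3), $H_z=\hat\Psi(z)r_z$ for some function $\hat\Psi$.

Replacing $V$ by $V_*$ on $[-D,D]$, with smooth cutoffs, shows that $\int_{-D}^D\mathcal E[V]\,dx\le2D\Omega_*+C$. Smooth periodizations of $V|_{[-D,D]}$ thus form a minimizing sequence. By stability and locality, the averages of $r_z$ and $H_z$ over $[-D,D]$ converge to those of $V_*$. Hence $\hat\Psi=\Psi$.

Write $r_z(x)=\int d\xi_x(E)/(E-z)$, so that $H_z=2/G+\int f\,d\xi_x/(E-z)$. Taking imaginary parts of $H_z=\Psi r_z$ on the real axis gives

$$A\,\mathrm{Re}\,r_{E+i0}(x)=0\ \text{ a.e. on }\Sigma,\qquad \Phi\,d\xi_x=0\ \text{ off }\Sigma.$$

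By (P), $r_z$ is imaginary on $\Sigma$ and the spectrum lies in $\Sigma\cup\{E_0\}$. If $E_0$ is absent, Sec. S1 shows that $V$ is a translate of $V_*$.

Suppose instead that $E_0$ is an eigenvalue. It is isolated and simple, so it is absent from the spectrum of every limit of translates of $V$ at infinity. These limits satisfy the hypotheses of the lemma and are therefore translates of $V_*$. Choose $x_\pm\to\pm\infty$ such that $V(\cdot+x_\pm)\to V_*$ locally, and put $D=x_+-x_-$.

Let $V_1$ be a smooth periodization of $V|_{[x_-,x_+]}$. Let $V_2$ be $V_*(\cdot-x_-)$, dilated by $1+O(1/D)$ so that it has period $D$. On arbitrarily long windows around $x_\pm$, both agree with $V$ up to $o(1)$. Inserting $V_2$ between $x_-$ and $x_+$, the hypothesis and locality give

$$D(\Omega_0[V_1]-\Omega_*)\le D(\Omega_0[V_2]-\Omega_*)+o(1)=O(1/D)+o(1).$$

The last step holds because $\Omega_0$ is stationary under dilations at $V_*$.

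However, the truncated eigenfunction is an approximate eigenfunction for $V_1$ at every Bloch momentum. A shrinking neighborhood of $E_0$ therefore carries at least one state per period. Equation (S10) bounds the left-hand side below by $B(E_0)-o(1)$, which contradicts $B(E_0)>0$. ∎

## S4. ZERO MODES

**Lemma 2.** Let $y$ be continuous and polynomially bounded, with $y+G\,D\rho[V_*]y=0$. If $y'(0)=y'(\ell_*)=0$, then $y=0$.

*Proof.* By locality, $y$ is smooth with polynomially bounded derivatives, and the identities of Sec. S1 can be linearized in the direction $y$. We denote these variations by $\delta$. Equation (S3) and $\Lambda_zr_z=0$ imply $\Lambda_z(\delta H_z-\Psi\delta r_z)=0$. Thus $\delta H_z=\Psi\delta r_z+\lambda(z)r_z$ for nonreal $z$.

Since $f$ is analytic near $\Sigma$, both

$$F_z=H_z-f(z)r_z=\frac2G+f[h,z](x,x)$$

and $\delta F_z$ are analytic in a complex neighborhood of $\Sigma$. Locality applies to $f[E,z]$ after subtracting a multiple of $(E-i)^{-1}$.

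We have $F_z=\Phi r_z$ and $\delta F_z=\Phi\delta r_z+\lambda r_z$. Since $Q[r_z]=4$, the variation of $Q[F_z]$ is $\delta Q=8\Phi\lambda$. It is independent of $x$ and analytic near $\Sigma$. Using $\Phi^2=-2RM^2$, we find

$$S\,\delta r_z=\frac{\delta F_z}{M}+\frac{(z-m)\,\delta Q}{16M^2R}.$$

The left side is analytic off $\Sigma$, and $M\neq0$ on $\Sigma$. Hence $S\delta r_z$ is meromorphic in the plane. Its only possible poles are simple and lie at the edges, with residues $c_j(e_j-m(x))$ for real constants $c_j$.

By Eq. (S1), it is bounded at large $|z|$ by a power of $|z|$ times a power of $1/|\mathrm{Im}\,z|$. On the circle $|z|=D$ we have $|z^2-D^2|=2D|\mathrm{Im}\,z|$. Removing the poles, multiplying by a power of $z^2-D^2$ and applying the maximum principle therefore gives polynomial growth.

As $z\to-\infty$, we have $\delta r_z\sim-y/\kappa^3$ and $S\sim-\kappa^3/2$. Liouville's theorem now yields

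$$S\,\delta r_z=\frac y2+\sum_jc_j\frac{e_j-m}{z-e_j}.\tag{S13}$$

Let $Z$ be the variation of the potential (2) under $\delta e_j=2c_j$. By Eq. (S5), it satisfies Eq. (S13) with the same residues. The difference $\tilde y=y-Z$ therefore produces $\delta r_z=\tilde y/2S$.

Linearizing Eq. (S6) in the direction $\tilde y$ and setting $z=m(x)$ gives $m'\tilde y'=m''\tilde y$. The zeros of $m'$ are simple, so $\tilde y$ is a multiple of $V_*'$. Since $Z$ is even and $V_*''(0)>0$, the condition $y'(0)=0$ forces $y=Z$.

Varying the identity $V'(\ell)=0$ gives $Z'(\ell_*)=-V_*''(0)\,\delta\ell$, so $\delta\ell=0$. Thus $Z$ is tangent to a curve of Lamé potentials of fixed period. Along this curve the second derivative of $\Omega_0$ is $\langle Z(Z/G+D\rho[V_*]Z)\rangle=0$. Equation (S12) forces $Z=0$. ∎

## S5. EXACT PERIODICITY

*Uniform bounds.* Put $\eta=1/(4\mu_0)$, $\theta=g_c/g_m$ and $\psi=\sqrt{\mu_0/g_c}\,(1+2\eta\theta u)$. Then, without approximation,

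$$V=u+\eta\theta u^2,\qquad \Omega=\Omega_0[V]+\frac{\eta}{2G}\langle u'^2\rangle.$$

The Lieb-Thirring bound and the gradient term give a minimizer in every supercell by the direct method. It is smooth and solves

$$\eta u''=(1+2\eta\theta u)(V+G\rho[V]).\tag{S14}$$

A nonnegative solution $\psi$ is either positive or identically zero. The latter has $\Omega$ of order $\mu_0^2$ and is excluded for small $\eta$.

At a maximum of $u$, Eq. (S14) gives $V\le-G\rho\le0$. At a minimum it gives $|V|\le G\rho$. For small $t$ we have $f(E)\le Ce^{-tE}$, so the heat kernel bound gives $\rho\le Ct^{-1/2}e^{t\|V\|_\infty}$. Choosing $t=c/(1+\|V\|_\infty)$ yields

$$\|V\|_\infty\le C(1+\|V\|_\infty)^{1/2}.\tag{S15}$$

Thus $V$ and $u$ are bounded uniformly in $L$ and in small $\eta\geq0$, and locally uniformly in $\mu$.

Let $J_\eta=(1-\eta\partial_x^2)^{-1}$, which is convolution with an exponential probability density of width $\sqrt\eta$. Equation (S14) becomes

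$$u=\mathcal T_\eta(u)\equiv-J_\eta\big[G\rho[V]+\eta\theta u\,(u+2V+2G\rho[V])\big].\tag{S16}$$

The map $\rho$ gains one derivative, and the other term carries a factor $\eta$. Differentiating Eq. (S16) therefore bounds every derivative of $u$ uniformly. Moreover, $\|(J_\eta-1)y\|_{C^j}\le\sqrt\eta\,\|y\|_{C^{j+1}}$. Hence $\mathcal T_\eta$ and its functional derivatives converge to those of $\mathcal T_0=-G\rho$ on bounded subsets of $C_b^j$.

*A family of crystals.* On even $\ell_*$-periodic functions, $1+G\,D\rho[V_*]$ is the identity plus a compact operator. It is injective by Lemma 2 and thus invertible.

After rescaling the period to one, the implicit function theorem gives locally unique, even, $\ell$-periodic solutions $U_\ell$ of Eq. (S16) for $(\eta,\ell,\mu)$ near $(0,\ell_*,\mu_*)$. They are smooth in $\ell$, and they and their $\ell$-derivatives are continuous in $\eta$ and $\mu$. For the derivatives we use that the rescaled operator obeys $\partial_\ell J=-2J(J-1)/\ell$.

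*Every minimizer is a crystal.* We claim that for small $\eta\ge0$, large $L$ and $\mu$ near $\mu_*$, every supercell minimizer is a translate of some $U_\ell$. Suppose not, and take counterexamples $u$ with $\eta\to0$, $L\to\infty$ and $\mu\to\mu_*$.

Any sequence of translates of these minimizers has a subsequence that converges locally with all derivatives. The limit satisfies the hypotheses of Lemma 1, so it is a translate of $V_*$. The local minima $x_j$ of $u$ are therefore nondegenerate, and $\ell_j=x_{j+1}-x_j\to\ell_*$ uniformly in $j$. Also,

$$d=\max_j\|u(x_j+\cdot)-U_{\ell_j}\|_{C^1([-3\ell_*,3\ell_*])}\to0.$$

Since $u'(x_{j+2})=0$, we have $|U_{\ell_j}'(\ell_j+\ell_{j+1})|\le d$. The minimum of $U_{\ell_j}$ at $2\ell_j$ is nondegenerate, so

$$|\ell_{j+1}-\ell_j|\le Cd.$$

If $d=0$, then $u$ is a translate of $U_{\ell_0}$, contrary to assumption. Otherwise, let the maximum defining $d$ occur at $j=0$, and translate so that $x_0=0$. Summation gives $|\ell_j-\ell_0|\le Cd|j|$ and $|x_j-j\ell_0|\le Cdj^2$. The function $y=(u-U_{\ell_0})/d$ thus satisfies

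$$|y(x)|\le C(1+x^2),\qquad y'(0)=y'(\ell_0)=0,\qquad \|y\|_{C^1([-3\ell_*,3\ell_*])}=1.$$

Subtracting the two copies of Eq. (S16) gives

$$y=\int_0^1D\mathcal T_\eta\big(U_{\ell_0}+t(u-U_{\ell_0})\big)\,y\,dt.$$

The kernels decay faster than any power, so differentiation as above bounds $y'$ and $y''$ by $C(1+x^2)$. A subsequence converges locally in $C^1$. By dominated convergence, the limit is a nonzero solution of $y+G\,D\rho[V_*]y=0$ with $y'(0)=y'(\ell_*)=0$. This contradicts Lemma 2 and proves the claim.

*Proof of Theorem 1.* By Eq. (S12), for $\ell$ near $\ell_*$ there is a nearby Lamé potential that minimizes $\Omega_0$ within its family at fixed period. It is self-consistent, so it equals $U_\ell$ at $\eta=0$. Equation (S12) then gives $\partial_\ell^2\Omega[U_\ell]>0$ at $(0,\ell_*,\mu_*)$.

This inequality persists nearby, so there is a unique optimal period, which is continuous in $\eta$ and $\mu$. Any periodic profile can be viewed in an arbitrarily large supercell. By the claim, the optimal $U_\ell$ is therefore the unique global minimizer of $\Omega$ up to translations. For fixed large $L$, convexity selects one of the two adjacent admissible periods, which differ from the optimal one by $O(1/L)$.

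The density of the optimal crystal is continuous in $\mu$ and converges to the strictly increasing function $n(\mu)$ as $\eta\to0$. It therefore equals $n$ at some $\mu_\eta\to\mu_*$. For any profile,

$$\mathcal F\ge\Omega|_{\mu_\eta}+\mu_\eta n\ge\Omega[U_\ell]+\mu_\eta n=\mathcal F[U_\ell].$$

This proves statements 1 and 2 and the convergence to $V_*$.

At $T=0$ we have so far used the smoothed functional. It is a lower bound for the true one, with equality whenever the spectrum avoids the smoothing window. This is the case for the $U_\ell$, since their band edges are close to those of $V_*$. The two functionals therefore have the same minimizers. Exactly the lowest band is filled, which proves statement 3. ∎

For Eq. (4), the profile with $V=V_*$ gives the upper bound. The lower bound follows from $\mathcal F[U_\ell]\ge\mathcal F_0+\eta\langle U_\ell'^2\rangle/2G$ and the convergence of $U_\ell'$.

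*Proof of Theorem 2.* Choose $\mu=\nu-Gn$. By Sec. S2, $\Omega\ge\Omega_0[V]\ge\Omega_0[-Gn]$, where the second inequality extends to continuous $V$ by approximation. Equality in the first requires constant $\psi$, and equality in the second then requires $V=-Gn$. This state has TG density $n$ and $\psi^2=(\mu_0-g_mn)/g_c>0$. It is therefore the unique minimizer of $\mathcal F$. ∎

## S6. CRITICAL TEMPERATURE

The function $n_0'$ is the convolution of the log-concave logistic density with the unimodal density of states $\Theta(E)/(\pi\sqrt{2E})$. It is therefore unimodal [21]. Being analytic, it has a single maximum, at some $\nu_*$.

For $\nu\ne\nu_*$, the maximum in Eq. (5) is attained at some $z\neq0$. With $E_t=\nu-(1-t^2)z$, stationarity in $z$ gives $\int(E_t-\nu)\,n_0''(E_t)\,dP=0$. Hence

$$(\nu_*-\nu)\,\partial_\nu X=\int_0^1(\nu_*-E_t)\,n_0''(E_t)\,dP>0.$$

Thus $1/G_c$ increases strictly up to $\nu_*$ and decreases strictly afterwards. It tends to zero as $|\nu|\to\infty$, because $n_0'$ vanishes at infinity and the set of $t$ with $|E_t|\le C$ has measure $O(|\nu|^{-1/2})$, uniformly in $z$.

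The largest value of $1/G_c$ is $n_0'(\nu_*)$, which gives Eq. (6). The Taylor series of the polylogarithm gives $\nu_*/T\approx1.11$ and $\sqrt{2\pi T}\,n_0'(\nu_*)\approx0.446$.

On the dilute side only $z=-p^2/2<0$ matters. For fixed $\nu<0$ and $T\to0$, uniformly in $p$,

$$X(-p^2/2)\to\frac{3}{4p}\Big(1-\frac{2|\nu|}{p^2}\Big)_+.$$

The maximum lies at $p^2=6|\nu|$ and equals $(24|\nu|)^{-1/2}$. The boundary therefore approaches $\nu=-G^2/24$. Inserting this into $n\simeq\sqrt{T/2\pi}\,e^{\nu/T}$ gives Eq. (7).
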